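\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Continuous orbit equivalence of arbitrary subshifts
and noninvertible maps, and flow equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any two continuously orbit equivalent one-sided subshifts have flow equivalent two-sided subshifts. The cocycle functions can be chosen to be order units, and they transport ordered cohomology, zeta functions and invariant measures. The same holds for all positively expansive maps and for all noninvertible transitive maps of compact Hausdorff spaces. For general topologically free maps, the only obstruction is a reversal of time on an invertible attractor. A weak form of continuous orbit equivalence characterizes flow equivalence of subshifts, and continuously orbit equivalent minimal subshifts are two-sided conjugate.
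\end{abstract}

\section{Introduction}

Let $S$ and $T$ be continuous self-maps of compact Hausdorff spaces $X$ and $Y$. Following Matsumoto \cite{Ma10}, a homeomorphism $h:X\to Y$ is called a continuous orbit equivalence if
\begin{equation}\label{eq:coe}
T^{k_1(x)}h(Sx)=T^{l_1(x)}h(x),\qquad
S^{k_2(y)}h^{-1}(Ty)=S^{l_2(y)}h^{-1}(y)
\end{equation}
for some continuous functions $k_1,l_1$ on $X$ and $k_2,l_2$ on $Y$ with nonnegative integer values. Its cocycle functions are $c=l_1-k_1$ and $d=l_2-k_2$. For one-sided Markov shifts given by irreducible non-permutation matrices, Matsumoto and Matui \cite{MM1} proved that this relation implies flow equivalence of the two-sided shifts. In \cite{MM2} they showed that $c$ is an order unit in the ordered cohomology group of \cite{BH}. From this they obtained an explicit isomorphism $\Psi_h$ of ordered cohomology groups, an identity of zeta functions, and a correspondence of invariant measures.

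Carlsen, Eilers, Ortega and Restorff \cite{CEOR} proved flow equivalence for all shifts of finite type and raised the problem of finding the class of subshifts for which it holds. They showed that three hypotheses suffice: $h$ preserves eventually periodic points, the cocycles preserve least periods, and the cocycles are cohomologous to nonnegative functions \cite[Proposition 3.2]{CEOR}. Whether even the first can fail was left open \cite[Remark 3.1]{CEOR}. Brix and Carlsen \cite{BC} treated sofic shifts with effective groupoids, and Brix \cite{Br} proved that continuously orbit equivalent Sturmian subshifts are conjugate. These are the widest results that we know of. The positivity argument of \cite{MM2} uses periodic orbits and local inverses of the shift, and neither is available for a general subshift.

In this paper we show that no hypothesis on the subshifts is needed. More generally, suppose that $S$ and $T$ are continuously orbit equivalent and are either both positively expansive, or both transitive and noninjective. In the first case we may have to correct $c$ and $d$ at finitely many isolated points. Then the following assertions hold.
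\begin{enumerate}
\item The Birkhoff sums of $c$ and $d$ tend to $+\infty$ uniformly (Theorem \ref{thm:exp}, Corollary \ref{cor:trans}).
\item $\Psi_h$ induces an isomorphism of ordered cohomology groups, and $[c]$, $[d]$ are order units (Theorem \ref{thm:coh}).
\item The natural extensions of $S$ and $T$ are flow equivalent (Theorem \ref{thm:flow}).
\item $\zeta_T=\zeta_{[c]}$ and $\zeta_S=\zeta_{[d]}$ whenever $\zeta_S,\zeta_T$ are defined, and $\Psi_h$ identifies the cones of invariant measures (Theorems \ref{thm:zeta} and \ref{thm:meas}).
\end{enumerate}
This answers both questions of \cite{CEOR}. For arbitrary topologically free maps the same assertions hold once $S$ is reversed on a clopen trapping region in which it is eventually invertible (Theorem \ref{thm:gen}).

Our proofs only need $h$ to be invertible up to bounded motion along orbits. In that generality (iii) has a converse, which gives a one-sided characterization of flow equivalence for all subshifts (Theorem \ref{thm:iff}). For minimal subshifts and noninvertible minimal maps, continuous orbit equivalence even forces the natural extensions to be conjugate (Theorem \ref{thm:min}). Entropy is then an invariant, in contrast with the Markov case \cite{MM3}. The last section shows, among other things, that (iii) fails for subshifts if the functions in \eqref{eq:coe} are bounded and have one point of discontinuity.

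The main idea is to regard $h$ as a quasi-isometry between trees of orbits. If it turns a forward ray into a backward ray, then $S$ is injective on an attractor, and for a subshift such an attractor is finite. Several tools come from elsewhere. Lemma \ref{lem:morse} is the tree case of the stability of quasi-geodesics, and the use of Cayley graphs of groupoids is in the spirit of \cite{Ne}. The maps $\omega_f$, $\Psi_h$ and the idea of Lemma \ref{lem:loop} are from \cite{MM2}. Correcting cocycles at isolated points, and Lemmas \ref{lem:normal} and \ref{lem:barh}, adapt ideas of \cite{CEOR}. Theorem \ref{thm:gen} and Proposition \ref{prop:index} extend to noninvertible maps the flip conjugacy theorem of Boyle \cite{Bo} and Boyle--Tomiyama \cite{BT}, whose counting argument we use.

In what follows $\Zp=\{0,1,2,\dots\}$.

\section{Preliminaries}

A \emph{system} $(X,S)$ is a continuous self-map of a nonempty compact Hausdorff space. It need not be surjective, open or finite-to-one. For a function $f$ on $X$ put $f^n=\sum_{i=0}^{n-1}f\circ S^i$. A \emph{cycle} is the forward orbit $O$ of a periodic point, and $\beta_O(f)=\sum_{x\in O}f(x)$. Put $E_{m,n}=\{x\mid S^mx=S^nx\}$. We say that $S$ satisfies \emph{condition} (F) if no $E_{m,n}$ with $m\ne n$ contains a nonempty clopen set. This is weaker than topological freeness, which asks that these sets have empty interior.

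The map $S$ is \emph{positively expansive} if $X$ has a compatible metric and there is $\varepsilon>0$ such that $\dist(S^nx,S^nx')\le\varepsilon$ for all $n\ge0$ implies $x=x'$. Such a map is finite-to-one and has finitely many points of each period, so $E_{m,n}$ is finite for $m\neq n$. Every \emph{one-sided subshift}, that is, every nonempty closed set $X\subset\mathcal A^{\Zp}$ with $\mathcal A$ finite and $\sigma(X)\subset X$, is positively expansive for the shift $\sigma$.

The \emph{natural extension} of $(X,S)$ is the left shift $\bar S$ on
\[
\bar X=\{\bar x=(x_n)_{n\in\Z}\in X^{\Z}\mid Sx_n=x_{n+1}\}.
\]
For a one-sided subshift it is the associated two-sided subshift. Its suspension is the quotient of $\bar X\times\R$ by $(\bar x,t+1)\sim(\bar S\bar x,t)$. A \emph{flow equivalence} is a homeomorphism of suspensions that takes flow lines onto flow lines and preserves their orientation.

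An \emph{arrow} from $x$ to $x'$ of \emph{degree} $n$ is a triple $\gamma=(x,n,x')$ such that $S^ax=S^bx'$ for some $a,b\in\Zp$ with $a-b=n$. The least such $a$ and $b$ are its \emph{ascent} $a(\gamma)$ and \emph{descent} $b(\gamma)$, and its \emph{length} is $|\gamma|=a(\gamma)+b(\gamma)$. The arrows form a groupoid under $(x,n,x')(x',n',x'')=(x,n+n',x'')$. Put $e^n(x)=(x,n,S^nx)$ and $e(x)=e^1(x)$, so that $\gamma=e^a(x)e^b(x')^{-1}$. For $f\in C(X,\R)$ the number
\[
\omega_f(\gamma)=f^a(x)-f^b(x')
\]
is independent of the choice of $(a,b)$ and is additive in $\gamma$. Let $\orb(x)$ be the set of endpoints of arrows from $x$. If $x$ is not eventually periodic, the only loop at $x$ is $e^0(x)$. If $\orb(x)$ contains a cycle $O$, the loops at $x$ are $(x,n|O|,x)$ with $n\in\Z$, and
\begin{equation}\label{eq:loopsum}
\omega_f(x,n|O|,x)=n\beta_O(f).
\end{equation}

Let $G^x$ be the set of arrows from $x$, and join each $\gamma=(x,n,x')$ to $\gamma e(x')$ by an edge. This graph is connected. Every vertex has exactly one neighbour of larger degree, so a circuit could have no vertex of least degree. Hence $G^x$ is a tree, even when $x$ is eventually periodic. A geodesic first ascends and then descends, and the distance from $\gamma$ to $\gamma'$ is $|\gamma^{-1}\gamma'|$. In particular length is subadditive, and the geodesic from $e^0(x)$ to $\gamma$ contains $e^r(x)$ for $0\le r\le a(\gamma)$.

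A family of arrows $\gamma(z)=(p(z),n(z),q(z))$ indexed by a compact space is \emph{continuous} if $p,n,q$ are continuous and $|\gamma(z)|$ is bounded. Products and inverses of continuous families are continuous. If $K$ bounds the lengths, then $S^{K+n(z)}p(z)=S^Kq(z)$, so $\omega_f(\gamma(z))$ is continuous in $z$.

\begin{lemma}\label{lem:loop}
For a continuous family of loops $(p(z),n(z),p(z))$, the set $\{z\mid n(z)\neq0\}$ is clopen, and $p$ maps it into $E_{m,m'}$ for some $m\ne m'$.
\end{lemma}
\begin{proof}
The function $n$ is locally constant. If $K$ bounds the lengths and $n(z)\neq 0$, then $S^Kp(z)$ has period $|n(z)|\le K$. Take $m=K$ and $m'=K+K!$.
\end{proof}

A \emph{continuous orbit map} $(h,c):(X,S)\to(Y,T)$ consists of $h:X\to Y$ and $c:X\to\Z$ such that $(hx,c(x),hSx)$ is a continuous family of arrows. Equivalently, $h$ is continuous and the first identity in \eqref{eq:coe} holds for some continuous $k_1,l_1$ with $c=l_1-k_1$. For $\gamma=(x,n,x')$ and $f\in C(Y,\R)$ put
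\begin{align*}
\Phi_h(\gamma)&=(hx,\omega_c(\gamma),hx'),\\
\Psi_h(f)(x)&=\omega_f(\Phi_he(x))=f^{l_1(x)}(hx)-f^{k_1(x)}(hSx).
\end{align*}
The map $\Phi_h$ is multiplicative and sends $e(x)$ to $(hx,c(x),hSx)$. It therefore sends arrows to arrows and continuous families to continuous families. We have
\begin{equation}\label{eq:Psi}
\omega_{\Psi_h(f)}=\omega_f\circ\Phi_h,\qquad \Psi_h(1)=c,\qquad
\Psi_h(f\circ T-f)=f\circ h\circ S-f\circ h,
\end{equation}
where the first identity need only be checked on the arrows $e(x)$. Following $(h,c)$ by a continuous orbit map $(g,d)$ gives the continuous orbit map $(gh,\Psi_h(d))$, which induces $\Phi_g\Phi_h$.

\begin{definition}
A \emph{weak continuous orbit equivalence}, or briefly a \emph{weak equivalence}, between $(X,S)$ and $(Y,T)$ consists of continuous orbit maps $(h,c):X\to Y$ and $(g,d):Y\to X$ together with continuous families of arrows
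\[
\theta(x)=(x,u(x),ghx),\quad x\in X,\qquad \eta(y)=(y,v(y),hgy),\quad y\in Y.
\]
It is \emph{coherent} if, for all arrows $\gamma$ from $x$ to $x'$ and $\gamma'$ from $y$ to $y'$,
\begin{equation}\label{eq:coh}
\theta(x)\,\Phi_g\Phi_h(\gamma)=\gamma\,\theta(x'),\qquad
\eta(y)\,\Phi_h\Phi_g(\gamma')=\gamma'\,\eta(y').
\end{equation}
It is \emph{positive} if it is coherent and $c^N>0$, $d^N>0$ everywhere for some $N\ge1$.
\end{definition}

A continuous orbit equivalence is the case $g=h^{-1}$, $u=0$, $v=0$. Coherent weak equivalence is the analogue for these groupoids, which need not be \'etale, of homological similarity \cite{Matui}. Two weak equivalences are composed by composing the orbit maps and taking
\[
\theta(x)=\theta_1(x)\,\Phi_{g_1}(\theta_2(h_1x)),\qquad
\eta(z)=\eta_2(z)\,\Phi_{h_2}(\eta_1(g_2z)).
\]
Substitution in \eqref{eq:coh} shows that composition preserves coherence.

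For the weak equivalence under discussion, $M\ge1$ always denotes an integer bounding the lengths of $\Phi_he(x)$, $\Phi_ge(y)$, $\theta(x)$ and $\eta(y)$. Then $|c|,|d|,|u|,|v|\le M$, and $\Phi_h,\Phi_g$ multiply lengths by at most $M$. Put
\[
\delta=\Psi_h(d)-1+u-u\circ S,\qquad \delta'=\Psi_g(c)-1+v-v\circ T.
\]
The integer $\delta(x)$ is the degree of the loop $\theta(x)\,\Phi_g\Phi_h(e(x))\,\theta(Sx)^{-1}e(x)^{-1}$, and similarly for $\delta'$. Since the arrows $e(x)$ generate the groupoid, coherence means $\delta=0$ and $\delta'=0$. Lemma \ref{lem:loop} now gives the following.

\begin{lemma}\label{lem:F}
If $S$ and $T$ satisfy \textup{(F)}, every weak equivalence between them is coherent.
\end{lemma}

\section{Eventually periodic points}

In this section $S$ and $T$ are positively expansive, and a weak equivalence between them is given. Condition (F) may fail because of isolated points, so coherence has to be arranged. The first lemma goes back to Schwartzman, and we recall the proof of Coven and Keane \cite{CK}.

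\begin{lemma}\label{lem:finite}
If $E\subset X$ is closed, $SE\subset E$ and $S|_E$ is injective, then $E$ is finite.
\end{lemma}
\begin{proof}
Call $x,x'\in E$ \emph{$r$-close} if $\dist(S^ix,S^ix')\le\varepsilon$ for $1\le i\le r$. For some $r$, all $r$-close points satisfy $\dist(x,x')\le\varepsilon$. Otherwise a limit would give $x\ne x'$ in $E$ with $Sx=Sx'$. Cover $E$ by finitely many sets, say $q$, each consisting of mutually $r$-close points. Among any $q+1$ points of $E$ there are two, $x$ and $x'$, such that $S^nx$ and $S^nx'$ are $r$-close for infinitely many $n$. Downward induction gives $\dist(S^ix,S^ix')\le\varepsilon$ for all $i\ge0$, so $x=x'$.
\end{proof}

\begin{proposition}\label{prop:ep}
The maps $h$ and $g$ send eventually periodic points to eventually periodic points.
\end{proposition}
\begin{proof}
Let $\rho(x,x')$ be the least length of an arrow from $x$ to $x'$. This is the path metric on each orbit for the edges $\{x,Sx\}$. We use the same notation in $Y$. Both $h$ and $g$ are $M$-Lipschitz for $\rho$, and $\rho(x,ghx)\le M$.

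It suffices to derive a contradiction from a cycle $O\subset X$ and a point $y\in h(O)$ that is not eventually periodic. Put $y_j=T^jy$ and $B_j=\bigcup_{a\ge0}T^{-a}(y_{j-1})$ for $j\ge1$. The sets $B_j$ increase to $\orb(y)$, so $h(O)\subset B_j$ for all $j\ge j_0$, say. The only edge leaving $B_j$ is $\{y_{j-1},y_j\}$.

Fix $j\ge j_0$ and put $x=g(y_j)$. The forward orbit of $x$ reaches $O$, so $h(S^mx)\in B_j$ for large $m$. Let $m$ be the largest integer with $h(S^mx)\notin B_j$, if there is one. A shortest path from $h(S^mx)$ to $h(S^{m+1}x)$ contains $y_j$, so $\rho(hS^mx,y_j)\le M$. Applying $g$ gives $\rho(S^mx,x)\le M+M^2$. The first hitting time $\tau$ of $O$ changes by at most one along an edge, and $\tau(x)-\tau(S^mx)=m$ because $S^mx\notin O$. Hence $m\le M+M^2$. With $m_0=M^2+M+1$ and $F=hS^{m_0}g$, we conclude that $F(y_j)\in B_j$ for all $j\ge j_0$.

Consider the continuous family
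\[
\eta(z)\,\Phi_h(e^{m_0}(gz))=(z,n(z),F(z)),\qquad z\in Y.
\]
If $T^aF(y_j)=y_{j-1}$, then $(y_j,-a-1,F(y_j))$ is an arrow. Two points of $\orb(y)$ are joined by only one arrow, so $n(y_j)=-a-1$. Thus the continuous map $P(z)=T^{|n(z)+1|}F(z)$ satisfies $P(y_j)=y_{j-1}$ for $j\ge j_0$. It follows that $PT=\id$ on the closure of $\{y_j\mid j\ge j_0\}$. By Lemma \ref{lem:finite} this closure is finite, a contradiction.
\end{proof}

The maps $h$ and $g$ induce mutually inverse bijections between the sets of orbits. By the proposition they give a bijection $O\mapsto O'$ from the cycles of $S$ to those of $T$. Since $\Phi_h$ and $\Phi_g$ send loops to loops, there are integers $\lambda_O,\lambda'_O$ with
\[
\beta_O(c)=\lambda_O|O'|,\qquad \beta_{O'}(d)=\lambda'_O|O|.
\]
By \eqref{eq:loopsum} and \eqref{eq:Psi},
\begin{equation}\label{eq:defect}
\beta_O(\delta)=(\lambda_O\lambda'_O-1)|O|,\qquad
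\beta_{O'}(\delta')=(\lambda_O\lambda'_O-1)|O'|.
\end{equation}

At an isolated point in the orbit of $O$ we may add a multiple of $|O'|$ to $c$. At an isolated point in the orbit of $O'$ we may add a multiple of $|O|$ to $d$, or a multiple of $|O'|$ to $v$. Finitely many such changes produce another weak equivalence with the same $h$ and $g$, which we call an \emph{adjustment}. If both $O$ and $O'$ contain an isolated point, an adjustment at these two points makes $\lambda_O=\lambda'_O=1$ and affects no other cycle. We call this \emph{resetting} $O$.

\begin{lemma}\label{lem:adjust}
\begin{enumerate}
\item After resetting finitely many cycles, $\lambda_O\lambda'_O=1$ for all $O$.
\item If $\lambda_O\lambda'_O=1$ for all $O$, there is a coherent adjustment with the same integers $\lambda_O,\lambda'_O$. For a continuous orbit equivalence it changes only $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
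By Lemma \ref{lem:loop}, the sets $\{\delta\ne0\}$ and $\{\delta'\ne0\}$ are finite and consist of isolated eventually periodic points. If $\lambda_O\lambda'_O\ne1$, then $O$ meets the first and $O'$ meets the second, by \eqref{eq:defect}. This proves (i).

For (ii), let $\delta(x)\ne0$ and let $O$ be the cycle in $\orb(x)$. Being the degree of a loop, $\delta(x)$ is a multiple of $|O|$. Subtract $\lambda_O\delta(x)|O'|/|O|$ from $c(x)$. By \eqref{eq:loopsum} this subtracts $\lambda_O\lambda'_O\delta(x)=\delta(x)$ from $\Psi_h(d)(x)$, and it changes $\Psi_h(d)$ nowhere else. Doing so for each such $x$, we reach $\delta=0$. The integers $\lambda'_O$ have not changed, and by \eqref{eq:defect} neither have the $\lambda_O$.

Next let $\kappa(y)$ be the degree of the loop $\Phi_g(\eta(y))\,\theta(gy)^{-1}$. It vanishes for a continuous orbit equivalence. In general, Lemma \ref{lem:loop} shows that $\{\kappa\ne0\}$ is clopen and that $g$ maps it to a finite set of eventually periodic points. Since $\rho(y,hgy)\le M$ and $T$ is finite-to-one, $\{\kappa\ne0\}$ is a finite set of isolated eventually periodic points. At each such $y$ subtract $\lambda_O\kappa(y)|O'|/|O|$ from $v(y)$, where $O'\subset\orb(y)$. As before this makes $\kappa=0$, that is, $\Phi_g\eta(y)=\theta(gy)$. For an arrow $\gamma'$ from $y$ to $y'$, the first identity of \eqref{eq:coh} now gives
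\[
\Phi_g\bigl(\eta(y)\,\Phi_h\Phi_g(\gamma')\bigr)=\Phi_g(\gamma')\,\theta(gy')=\Phi_g\bigl(\gamma'\eta(y')\bigr).
\]
Because every $\lambda'_O$ is nonzero, $\Phi_g$ is injective on the arrows from $y$ to $hgy'$. The second identity of \eqref{eq:coh} follows.
\end{proof}

\section{Positivity of the cocycle functions}

We now consider a coherent weak equivalence between two arbitrary systems. By \eqref{eq:coh},
\begin{equation}\label{eq:qi}
|\gamma|\le M|\Phi_h(\gamma)|+2M .
\end{equation}
Put $R=5M^3$ and $N=3M(R+1)$.

\begin{lemma}\label{lem:morse}
If $\gamma_1,\gamma_2\in G^x$ and $|\gamma_1^{-1}\gamma_2|=|\gamma_1|+|\gamma_2|$, then at least one of $\Phi_h(\gamma_1)$, $\Phi_h(\gamma_2)$ has ascent at most $R$.
\end{lemma}
\begin{proof}
Let $r$ be the smaller ascent. For $i=1,2$, the vertex $e^r(hx)$ lies on the geodesic from $e^0(hx)$ to $\Phi_h(\gamma_i)$. The image of the geodesic from $e^0(x)$ to $\gamma_i$ joins the same two vertices in jumps of length at most $M$. Since $G^{hx}$ is a tree, some $\alpha_i$ on the geodesic from $e^0(x)$ to $\gamma_i$ has its image within distance $M$ of $e^r(hx)$. The hypothesis and \eqref{eq:qi} give
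\[
|\alpha_1|+|\alpha_2|=|\alpha_1^{-1}\alpha_2|\le 2M^2+2M .
\]
Hence $r\le M|\alpha_1|+M\le R$.
\end{proof}

Let $a_n(x)$ and $b_n(x)$ be the ascent and descent of $\Phi_he^n(x)$. Then
\begin{equation}\label{eq:ab}
a_n-b_n=c^n,\qquad a_n+b_n\ge n/M-2,
\end{equation}
so that $a_n+b_n>3R$ for $n\ge N$. Put
\[
Z=\{z\in X\mid a_n(z)\le R\text{ for all }n\ge0\}.
\]
Lemma \ref{lem:morse}, applied to $e^m(x)^{-1}$ and $e^n(S^mx)$, gives $\min\{b_m(x),a_n(S^mx)\}\le R$. Together with \eqref{eq:ab} this yields
\begin{gather}
c^m(x)<-R\ \Longrightarrow\ b_m(x)>R\ \Longrightarrow\ S^mx\in Z,\label{eq:Z1}\\
z\in Z,\ n\ge N\ \Longrightarrow\ c^n(z)<-R.\label{eq:Z2}
\end{gather}
In particular $S^nZ\subset Z$ for $n\ge N$. The clopen set $W=\{c^N<-R\}$ satisfies $S^NW\subset Z\subset W$, and so $S^nW\subset W$ for $n\ge2N$. Therefore
\[
V=\bigcap_{i\ge0}S^{-i}W=\bigcap_{i=0}^{2N}S^{-i}W
\]
is clopen, and
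\begin{equation}\label{eq:V}
SV\subset V,\qquad S^NZ\subset V,\qquad S^NV\subset Z.
\end{equation}
Define $Z',V'\subset Y$ in the same way from $(g,d)$.

\begin{lemma}\label{lem:trap}
\begin{enumerate}
\item $c^N<0$ on $V$, and $c^N>0$ outside $S^{-2N}V$.
\item $S$ is injective on $S^{2N}V$.
\item If $V$ is empty, then so is $V'$, and the equivalence is positive.
\item The sequence $S^nV$ is eventually constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim holds because $V\subset W$. If $S^{2N}x\notin V$, then $S^Nx\notin Z$, so $b_N(x)\le R$. Hence $c^N(x)>R$ by \eqref{eq:ab}.

(ii) Otherwise there are $z,z'\in Z$ with $S^Nz\ne S^Nz'$ and $S^{N+1}z=S^{N+1}z'$. Then $(z,0,z')$ has length $2(N+1)$, so Lemma \ref{lem:morse} applies to $e^{N+1}(z)^{-1}$ and $e^{N+1}(z')^{-1}$. It gives $\min\{b_{N+1}(z),b_{N+1}(z')\}\le R$, contrary to \eqref{eq:Z2}.

(iii) Let $z\in Z$ and $n>MR+2M+R$. Put $a=a_n(z)\le R$, $b=b_n(z)$ and
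\[
y=T^ah(z)=T^bh(S^nz).
\]
Comparing degrees in \eqref{eq:coh} for $\gamma=e^n(z)$, we get
\[
d^a(hz)-d^b(hS^nz)=n+u(S^nz)-u(z).
\]
Thus $d^b(hS^nz)\le MR+2M-n<-R$, and $y\in Z'$ by \eqref{eq:Z1} for $g$. It follows that $T^{R+N}h(Z)\subset V'$, and by symmetry
\begin{equation}\label{eq:gZ}
S^{R+N}g(Z')\subset V.
\end{equation}
If $V$ is empty, then $Z'$ and $V'$ are empty too. Now (i) gives $c^N>0$ and $d^N>0$.

(iv) Put $L=\bigcap_nS^nV$, and keep $z$, $a$ and $y$ as above. For $m\ge N$ we have $T^my\in Z'$. The arrow $\Phi_ge^m(y)$ has ascent $a'\le R$ and descent $b'\ge m/M-2-R$. For large $m$, \eqref{eq:gZ} gives
\[
S^Rg(y)=S^{R-a'+b'}g(T^my)\in S^{b'-R-N}V .
\]
Letting $m\to\infty$ shows that $S^Rg(y)\in L$. The arrow $\theta(z)\,\Phi_ge^a(hz)$ from $z$ to $g(y)$ has length at most $K=M+MR$. Since $SL\subset L$, we obtain $S^{K+R}z\in L$. As $z\in Z$ was arbitrary, \eqref{eq:V} gives $S^{N+K+R}V=L$.
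\end{proof}

\begin{theorem}\label{thm:exp}
Every weak equivalence between positively expansive maps has a positive adjustment. In particular, every continuous orbit equivalence between one-sided subshifts becomes positive after $c$ and $d$ are changed at finitely many isolated eventually periodic points.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:adjust} we may assume coherence, with $\lambda_O=\lambda'_O=\pm1$ for all $O$. By Lemmas \ref{lem:trap}(ii) and \ref{lem:finite}, $S^{2N}V$ is finite. Hence $V$ is a finite clopen set, and so is $V'$. If $\lambda_O=-1$, then $c^N$ is negative somewhere on $O$, so $O\subset V$ by Lemma \ref{lem:trap}(i). Likewise $O'\subset V'$. We can therefore reset these finitely many cycles and apply Lemma \ref{lem:adjust}(ii) again. The result is coherent and has $\lambda_O=1$ for all $O$. Its set $V$ is again finite and forward invariant, and it contains no cycle by Lemma \ref{lem:trap}(i). So it is empty, and Lemma \ref{lem:trap}(iii) applies.
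\end{proof}

Some adjustment is unavoidable, since every integer is a cocycle function on a one-point space. For general maps the set $V$ is a real obstruction, which is removed as follows.

\begin{definition}
An \emph{invertible trap} for $S$ is a clopen set $V$, possibly empty, such that $SV\subset V$ and $S$ maps $L=S^nV$ homeomorphically onto itself for some $n$. The \emph{flip} of $S$ on $V$ is the continuous map $S_V$ equal to $S$ outside $V$ and to $(S|_L)^{-n-1}\circ S^n$ on $V$.
\end{definition}

Thus $S_V$ maps $V$ onto $L$, and it is the inverse of $S$ on $L$.

\begin{theorem}\label{thm:gen}
Suppose that $(X,S)$ and $(Y,T)$ satisfy \textup{(F)} and are weakly equivalent through $h$ and $g$. Then $S$ has an invertible trap $V$ such that $h$ and $g$ underlie a positive weak equivalence between $(X,S_V)$ and $(Y,T)$. It is a continuous orbit equivalence if the given one is, and it equals the given one if $V$ is empty.
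\end{theorem}
\begin{proof}
The equivalence is coherent by Lemma \ref{lem:F}, and its set $V$ is an invertible trap by Lemma \ref{lem:trap}(ii) and (iv). Let $\chi=-1$ on $V$ and $\chi=1$ elsewhere. For $x\in V$ we have $S^nx=S^{n+1}(S_Vx)$ and $S_Vx=S_V^2(Sx)$. So $(\id,\chi)$ is a continuous orbit map in both directions between $S_V$ and $S$. Both maps send $V$ into itself, so $\Psi_{\id}(\chi)=\chi\cdot\chi=1$ in both directions. This continuous orbit equivalence is therefore coherent.

Compose it with the given equivalence. The new cocycle $\tilde c$ equals $c$ outside $V$, and $\tilde c(x)=-c(S_Vx)$ for $x\in L$. We claim that the sums of $\tilde c$ along every forward $S_V$-orbit tend to $+\infty$. An orbit that avoids $V$ is also an $S$-orbit, and $c^N>0$ along it. Any other orbit enters $L$. For $x\in L$ the $m$th sum is $-c^m(S_V^mx)$, where $c^m$ is formed with $S$, and this tends to $+\infty$ because $c^N<0$ on $L$. By the claim and Lemma \ref{lem:trap}(i), the set $V$ attached to the composite is empty. Hence the composite is positive.
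\end{proof}

We call $S$ \emph{transitive} if for all nonempty open $U,U'$ there is $n\ge1$ with $S^nU\cap U'\ne\emptyset$.

\begin{corollary}\label{cor:trans}
Every weak equivalence between transitive noninjective maps of compact Hausdorff spaces is positive.
\end{corollary}
\begin{proof}
A transitive map is onto, and $X$ is its only closed forward invariant set with nonempty interior. If (F) failed, some $E_{m,n}$ with $m>n$ would be $X$, and so $S^{m-n}=\id$. A nonempty invertible trap would have $V=L=X$. In either case $S$ would be injective. The same applies to $T$, and Theorem \ref{thm:gen} finishes the proof.
\end{proof}

\section{Ordered cohomology groups}

Put $H^S=C(X,\Z)/\{f\circ S-f\mid f\in C(X,\Z)\}$, and let $H^S_+$ be the set of classes of nonnegative functions. An element of $H^S_+$ is an \emph{order unit} if every element of $H^S$ is dominated by one of its positive multiples. Call a positive weak equivalence \emph{normalized} if $c,d\ge0$ and
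\[
h(Sx)=T^{c(x)}h(x),\qquad g(Ty)=S^{d(y)}g(y).
\]

\begin{lemma}\label{lem:normal}
A positive weak equivalence can be replaced by a normalized one that induces the same maps on the sets of orbits. This changes $\Psi_h(f)$ by a coboundary $w\circ S-w$, where $w$ is continuous and is integer valued if $f$ is. The same holds for $\Psi_g$.
\end{lemma}
\begin{proof}
Since $c^n\to\infty$ uniformly, $\min_{n\ge0}c^n$ is continuous. Put $s=K+\min_{n\ge0}c^n$, with the integer $K$ so large that $s\ge M$. From $c^{n+1}=c+c^n\circ S$ we get $c_*:=c+s\circ S-s\ge0$. The map $h_*(x)=T^{s(x)}h(x)$ satisfies
\[
h_*(Sx)=T^{s(Sx)+c(x)}h(x)=T^{c_*(x)}h_*(x).
\]
With $\nu(x)=e^{s(x)}(hx)$ we have $\Phi_{h_*}(\gamma)=\nu(x)^{-1}\Phi_h(\gamma)\nu(x')$. Hence \eqref{eq:coh} holds for $(h_*,c_*)$ and $(g,d)$ with the families $\theta(x)\Phi_g(\nu(x))$ and $\eta(y)\nu(gy)$. Also $\Psi_{h_*}(f)-\Psi_h(f)=w\circ S-w$ for $w=\omega_f\circ\nu$, and $c_*^n\to\infty$ uniformly. Now treat $g$ in the same way.
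\end{proof}

\begin{theorem}\label{thm:coh}
For a positive weak equivalence, $\Psi_h$ and $\Psi_g$ induce mutually inverse isomorphisms between $(H^T,H^T_+)$ and $(H^S,H^S_+)$, and $[c]$, $[d]$ are order units. For a positive continuous orbit equivalence, $\Psi_h$ and $\Psi_g$ are already mutually inverse on functions.
\end{theorem}
\begin{proof}
By \eqref{eq:Psi} both maps preserve coboundaries. By \eqref{eq:Psi} and \eqref{eq:coh},
\begin{equation}\label{eq:inverse}
\Psi_h\Psi_g(f)(x)=\omega_f\bigl(\theta(x)^{-1}e(x)\theta(Sx)\bigr)=f(x)+w(Sx)-w(x),
\end{equation}
where $w=\omega_f\circ\theta$. For a continuous orbit equivalence $w=0$. The other composite is treated in the same way. To see that the cones are preserved we may normalize, and then $\Psi_h(f)(x)=f^{c(x)}(hx)\ge0$ for $f\ge0$. Finally $[c]=[\Psi_h(1)]\in H^S_+$ and $N[c]=[c^N]\ge[1]$ for large $N$, so $[c]$ is an order unit. The same arguments apply to $\Psi_g$ and $d$.
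\end{proof}

\section{Construction of a flow equivalence}

Fix a normalized weak equivalence. For $\bar x\in\bar X$ define integers $c^n(\bar x)$, $n\in\Z$, by $c^0(\bar x)=0$ and $c^{n+1}(\bar x)-c^n(\bar x)=c(x_n)$. They are nondecreasing in $n$ and tend to $\pm\infty$ uniformly as $n\to\pm\infty$. Put
\[
\bar h(\bar x)_m=T^{m-c^n(\bar x)}h(x_n)\qquad\text{for any $n$ with }c^n(\bar x)\le m .
\]
This does not depend on $n$. It defines a continuous map $\bar h:\bar X\to\bar Y$ with
\begin{equation}\label{eq:barh}
\bar h(\bar S^n\bar x)=\bar T^{c^n(\bar x)}\bar h(\bar x),\qquad n\in\Z .
\end{equation}
Define $d^n(\bar y)$ and $\bar g$ similarly.

\begin{lemma}\label{lem:barh}
The map $\bar h$ induces a bijection from the orbits of $\bar S$ to those of $\bar T$. A point $\bar x$ is periodic if and only if $\bar h(\bar x)$ is. If $\bar x$ has least period $p$, then $\bar h(\bar x)$ has least period $c^p(\bar x)$.
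\end{lemma}
\begin{proof}
Put $\bar y=\bar h(\bar x)$ and $m_n=d^{c^n(\bar x)}(\bar y)$. Since $\delta=0$,
\[
m_{n+1}-m_n=\Psi_h(d)(x_n)=1+u(x_{n+1})-u(x_n),
\]
so $m_n=n+u(x_n)-u(x_0)$. By construction $\bar g(\bar y)_{m_n}=gh(x_n)$, and $|\theta(x_n)|\le M$ gives
\[
\bar g(\bar y)_{m_n+M}=S^{M+u(x_n)}x_n=x_{m_n+M+u(x_0)}.
\]
Letting $n\to-\infty$, we obtain $\bar g\bar h(\bar x)=\bar S^{u(x_0)}\bar x$. By symmetry $\bar h\bar g$ also preserves each orbit, which proves the first assertion. By \eqref{eq:barh} and positivity, $\bar h$ and $\bar g$ send periodic points to periodic points. This proves the second. If $p$ and $p'$ are the least periods of $\bar x$ and $\bar y$, then $c^p(\bar x)=\lambda p'$ and $d^{p'}(\bar y)=\lambda'p$ for some positive integers $\lambda,\lambda'$. Then $p=m_p=\lambda\lambda'p$, so $\lambda=1$.
\end{proof}

\begin{theorem}\label{thm:flow}
Two systems related by a positive weak equivalence have flow equivalent natural extensions. If moreover $[c]=[1]$, the natural extensions are conjugate.

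In particular, continuous orbit equivalence implies flow equivalence of the natural extensions for all one-sided subshifts, for all positively expansive maps, and for all transitive noninjective maps of compact Hausdorff spaces.
\end{theorem}
\begin{proof}
Normalize the equivalence, take $N$ with $c^N\ge1$, and put
\[
r(\bar x,t)=\frac1N\int_t^{t+N}c^{\lfloor \xi\rfloor}(\bar x)\,\mathrm{d}\xi .
\]
This function is continuous on $\bar X\times\R$. It is piecewise linear in $t$ with slope $c^N(x_{\lfloor t\rfloor})/N\ge1/N$, and
\[
r(\bar x,t+n)=r(\bar S^n\bar x,t)+c^n(\bar x),\qquad n\in\Z .
\]
By \eqref{eq:barh}, $[\bar x,t]\mapsto[\bar h(\bar x),r(\bar x,t)]$ is a well defined continuous map of suspensions. By Lemma \ref{lem:barh} it induces a bijection between the sets of flow lines, and it maps each flow line, closed or not, bijectively onto a flow line with the same orientation. The suspensions are compact Hausdorff, so this map is a flow equivalence.

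If $c=1+s\circ S-s$ with $s\in C(X,\Z)$, then $\bar x\mapsto\bar T^{-s(x_0)}\bar h(\bar x)$ intertwines $\bar S$ and $\bar T$. It is bijective on the sets of orbits and preserves least periods, so it is a conjugacy. The last assertion follows from Theorem \ref{thm:exp} and Corollary \ref{cor:trans}.
\end{proof}

Flow equivalence does not imply continuous orbit equivalence, even for irreducible Markov shifts \cite{MM1}. For the weak notion the converse does hold.

\begin{theorem}\label{thm:iff}
Let $X$ and $Y$ be one-sided subshifts on which the shift is onto. Their two-sided subshifts are flow equivalent if and only if $X$ and $Y$ are weakly continuously orbit equivalent.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorems \ref{thm:exp} and \ref{thm:flow}. For necessity we use the theorem of Parry and Sullivan (\cite{PS}; see \cite{Ma01,BCE} for general subshifts). It says that flow equivalence of two-sided subshifts is generated by conjugacy and by symbol expansion, in which a new symbol $*$ is inserted after every occurrence of a fixed symbol $\mathsf a$. Since weak equivalences can be reversed and composed, it suffices to treat these two moves.

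If $\phi$ is a two-sided conjugacy, the block codes $\sigma^n\phi$ and $\sigma^n\phi^{-1}$ have no memory for large $n$. They define shift commuting maps $h:X\to Y$ and $g:Y\to X$ with $gh=\sigma^{2n}$ and $hg=\sigma^{2n}$. Take $c=d=1$ and $u=v=2n$.

For a symbol expansion, let $h$ insert the symbols $*$ and let $g$ delete them. Let $c(x)=2$ if $x$ begins with $\mathsf a$, let $d(y)=0$ if $y$ begins with $*$, and let $c$ and $d$ equal $1$ elsewhere. Take $u=0$ and $v=1-d$.
\end{proof}

\section{Zeta functions and invariant measures}

Consider a positive weak equivalence. The cycles of $S$ correspond to the periodic orbits of $\bar S$. By Lemmas \ref{lem:normal} and \ref{lem:barh}, the orbit of $h(O)$ contains a cycle $O'$, the map $O\mapsto O'$ is bijective, and $|O'|=\beta_O(c)$. Thus $\Phi_h(x,|O|,x)=(hx,|O'|,hx)$ for $x\in O$, and \eqref{eq:loopsum} and \eqref{eq:Psi} give
\begin{equation}\label{eq:weights}
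\beta_{O'}(f)=\beta_O(\Psi_hf),\qquad f\in C(Y,\R).
\end{equation}
Put $\zeta_S(t)=\prod_O(1-t^{|O|})^{-1}$ and $\zeta_{[c]}(t)=\prod_O(1-t^{\beta_O(c)})^{-1}$, and define $\zeta_T$ and $\zeta_{[d]}$ similarly. Comparing factors by \eqref{eq:weights} proves the next theorem. For irreducible Markov shifts see \cite{MM2,Ma15}.

\begin{theorem}\label{thm:zeta}
Suppose that $S$ and $T$ are related by a positive weak equivalence and have finitely many points of each period. Then, for every $f\in C(Y,\R)$,
\[
\prod_{O'}\bigl(1-t^{|O'|}\exp\beta_{O'}(f)\bigr)^{-1}
=\prod_{O}\bigl(1-t^{\beta_O(c)}\exp\beta_O(\Psi_hf)\bigr)^{-1}
\]
as formal power series. In particular $\zeta_T=\zeta_{[c]}$, and symmetrically $\zeta_S=\zeta_{[d]}$.
\end{theorem}

We regard finite signed Radon measures as bounded functionals on continuous functions.

\begin{theorem}\label{thm:meas}
For a positive weak equivalence, $\mu\mapsto\mu\circ\Psi_h$ is a linear bijection from the $S$-invariant signed measures to the $T$-invariant ones. It maps the positive cone onto the positive cone, and $\mu\circ\Psi_h$ has total mass $\mu(c)$.
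\end{theorem}
\begin{proof}
We have $\|\Psi_hf\|\le M\|f\|$, and a measure is invariant exactly when it vanishes on coboundaries. So \eqref{eq:Psi} shows that $\mu\circ\Psi_h$ is invariant and has mass $\mu(c)$. By \eqref{eq:inverse} and its symmetric form, composition with $\Psi_g$ is the inverse map. By Lemma \ref{lem:normal}, $\Psi_h$ and $\Psi_g$ send nonnegative functions to nonnegative functions modulo coboundaries. Hence both maps preserve positive measures.
\end{proof}

\section{Minimal systems}

In this section $X$ and $Y$ are metrizable. Call $S$ \emph{almost one-to-one} if it is onto and maps no proper closed set onto $X$. Homeomorphisms have this property. So do \emph{minimal} maps, those whose forward orbits are all dense \cite{KST}. Indeed, a minimal map is onto, and if $A$ is closed with $SA=X$, then all the sets $\bigcap_{i=0}^nS^{-i}A$ are nonempty, so $A$ contains a forward orbit.

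\begin{lemma}[cf. \cite{KST}]\label{lem:generic}
Let $S$ be almost one-to-one. Then preimages of residual sets are residual. Moreover there is a residual set $X_1$ such that, for $x\in X_1$ and $n\ge0$, the only arrow of degree $n$ from $x$ is $e^n(x)$.
\end{lemma}
\begin{proof}
Each $S^m$ is almost one-to-one. So for nonempty open $U$, the open set $U^*=X\setminus S^m(X\setminus U)$ satisfies $\emptyset\ne S^{-m}U^*\subset U$. It follows that preimages of dense open sets are dense. It also follows that, for each $\epsilon>0$, the points $x$ with $\operatorname{diam}S^{-m}(S^mx)<\epsilon$ contain a dense open set. Hence
\[
X_1=\{x\mid S^{-m}(S^mx)=\{x\}\text{ for all }m\}
\]
is residual. Let $x\in X_1$ and $S^{n+b}x=S^bx'$. Choose $x''$ with $S^nx''=x'$. Then $x''=x$, so $x'=S^nx$.
\end{proof}

\begin{proposition}\label{prop:index}
A positive continuous orbit equivalence between almost one-to-one maps satisfies $[c]=[1]$.
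\end{proposition}
\begin{proof}
By positivity, the function
\[
s(x)=\#\{n\ge0\mid c^n(x)<0\}-\#\{n\ge0\mid d^n(hx)<0\}
\]
is finite and continuous. By Lemma \ref{lem:generic}, the points $x$ for which both $x$ and $Sx$ lie in $X_1\cap h^{-1}(Y_1)$ are dense. Fix such an $x$, and put
\[
A_j=\{\gamma\in G^x\mid \deg\gamma\ge j\},\qquad B_j=\{\gamma\in G^x\mid\omega_c(\gamma)\ge j\}.
\]
For sets with finite symmetric difference write $[A:B]=|A\setminus B|-|B\setminus A|$, so that $[A:B]+[B:C]=[A:C]$. By coherence $\Phi_h:G^x\to G^{hx}$ is a bijection with inverse $\Phi_g$. Hence Lemma \ref{lem:generic} gives $s(x)=[A_0:B_0]$. Identifying $G^{Sx}$ with $G^x$ by $\gamma\mapsto e(x)\gamma$, we get in the same way $s(Sx)=[A_1:B_{c(x)}]$.

Since $x\in X_1$, we have $[A_1:A_0]=-1$. Since $hx,hSx\in Y_1$, the function $\omega_c$ takes each integer value $j\ge\min\{0,c(x)\}$ exactly once on $G^x$. So $[B_0:B_{c(x)}]=c(x)$. Therefore $s(Sx)=-1+s(x)+c(x)$, and by continuity this holds on all of $X$.
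\end{proof}

Combining the proposition with Theorem \ref{thm:exp}, Corollary \ref{cor:trans} and Theorem \ref{thm:flow} gives the following.

\begin{theorem}\label{thm:min}
Continuously orbit equivalent minimal one-sided subshifts have conjugate two-sided subshifts. Continuously orbit equivalent noninvertible minimal maps of compact metric spaces have conjugate natural extensions. In both cases the topological entropies agree.
\end{theorem}

If $S$ is a homeomorphism, an invertible trap is a clopen set with $SV=V$, and $S_V=S^{-1}$ on it. So for topologically free homeomorphisms of compact metric spaces, Theorem \ref{thm:gen}, Proposition \ref{prop:index} and Theorem \ref{thm:flow} recover the piecewise flip conjugacy of \cite{BT}.

\section{Examples}

The first example shows that the hypotheses of Theorems \ref{thm:exp} and \ref{thm:gen} are needed on both systems, and that flips are needed.

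\begin{example}
On $\Z\cup\{\pm\infty\}$ let $S(n)=n-\sgn n$ and $T(n)=n+1$, both fixing $\pm\infty$. Then $S$ is conjugate to a one-sided shift of finite type, and $T$ is topologically free. The identity is a continuous orbit equivalence, with $c=-\sgn$, with $d(n)=1$ for $n<0$, and with $d(n)=-1$ for $n\ge0$. But $S$ has three cycles and $T$ has two, and flips do not change these numbers.

For the same $S$, the homeomorphisms $\bar S$ and $\bar S^{-1}$ are topologically free and continuously orbit equivalent. They are not flow equivalent, because the two infinite orbits have a common forward limit for $\bar S$ and not for $\bar S^{-1}$.
\end{example}

The remaining examples show that continuity in \eqref{eq:coe} cannot be given up even at one point.

\begin{example}
The words $00,1,01$ form a complete prefix code. So the substitution $0\mapsto00$, $1\mapsto1$, $2\mapsto01$ is a homeomorphism $h$ from the one-sided full $3$-shift to the one-sided full $2$-shift. Take $k_1=0$, and let $l_1(x)$ be the length of the image of the first symbol of $x$. Every $1$ ends a code word. Hence, for $y=0^n1y'$, both $h^{-1}(y)$ and $h^{-1}(\sigma y)$ consist of a word depending only on $n$ followed by $h^{-1}(y')$. So \eqref{eq:coe} holds with $k_2,l_2$ continuous except at $0^\infty$. The two-sided shifts are not flow equivalent, since their invariants $\det(I-A)$ of \cite{PS} are $-2$ and $-1$.
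\end{example}

\begin{example}
Boundedness of the functions does not help. Let $\bar X$ be the smallest two-sided subshift containing the sequences
\[
{}^\infty i\,0^n\,j^\infty,\qquad i\in\{1,2\},\quad j\in\{3,4\},\quad n=2,4,6,\dots
\]
Define $\bar Y$ in the same way, but with $0^{n+1}$ in place of $0^n$ when $(i,j)=(1,3)$. On the one-sided subshifts put $h(1^m0^n3^\infty)=1^m0^{n+1}3^\infty$ for $m\ge1$, and let $h$ fix all other points. This is a homeomorphism. It satisfies \eqref{eq:coe} with $(k_1,l_1)=(0,2)$ at the points $10^n3^\infty$, with $(k_2,l_2)=(1,1)$ at their images, and with both pairs equal to $(0,1)$ elsewhere. These functions are bounded, and they are continuous except at $10^\infty$.

Suppose that $\bar X$ and $\bar Y$ were flow equivalent. Theorems \ref{thm:iff} and \ref{thm:exp} and Lemma \ref{lem:normal} would give a normalized weak equivalence, with first orbit map $(\varphi,c)$, say. Let $w(x)$ be the word formed by the first $c(x)$ symbols of $\varphi(x)$. It depends only on the first $q+1$ symbols of $x$ for some $q$, and $\bar\varphi(\bar x)$ is the concatenation of the words $w(x_n)$. The only cycles are the five fixed points $k^\infty$. So by Lemma \ref{lem:barh}, $w(k^\infty)$ is a single symbol $\pi(k)$, where $\pi$ is a permutation. For even $n>q$, the image of ${}^\infty i\,0^nj^\infty$ is therefore of the form
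\[
{}^\infty\pi(i)\;C_i\;\pi(0)^{n-q}\;D_j\;\pi(j)^\infty ,
\]
where the word $C_i$ depends only on $i$ and $D_j$ only on $j$. These sequences lie in $\bar Y$, so $\pi$ fixes $0$ and preserves $\{1,2\}$ and $\{3,4\}$. For fixed $n$, the definition of $\bar Y$ now says that the four images contain an odd number of zeros in total. But each $C_i$ and each $D_j$ occurs in exactly two of them, so the total is even. Hence $\bar X$ and $\bar Y$ are not flow equivalent.
\end{example}

\end{document}
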